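\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Exact defects of Higgsed antisymmetric tensors and their stability}

\vspace{1cm}
ABSTRACT
\end{center}
\begin{quote}\small
We construct exact defects in the Higgs model for an antisymmetric tensor of degree $h\ge2$, and solve the problem of least tension at every coupling. The spherical defect is unique and smooth, and its tension is finite. If the scalar is lighter than the tensor, it is the only ground state. At equal masses the ground states form an infinite dimensional family, which we classify. If the scalar is heavier, there is no ground state, and every solution with point cores has infinitely many negative modes. In contrast with the Nielsen-Olesen vortex, this is so even for unit flux.
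\end{quote}

\section{Introduction}

An $h$-form gauge field can become massive by absorbing an $(h-1)$-form \cite{QT}. Troost \cite{T} studied a Higgs model of this kind, and found approximate defects of codimension $h+1$ that generalise the vortex of \cite{NO}. He froze the scalar at its vacuum value, and in that approximation the magnetic energy diverges for $h\ge3$. Numerical profiles have since been given for a related brane field model with a different kinetic term \cite{K}. We know of no proof of existence, and no analysis of stability, for $h\ge2$.

Much more is known for $h=1$. Symmetric vortices exist \cite{BC} and are unique \cite{M1}. At critical coupling the ground states of flux $N$ are labelled by $N$ points \cite{B,Ta}. The unit vortex is stable at every coupling \cite{GS}, and it has recently been proved to be the global minimum in its class \cite{M2}.

In this paper we treat all $h\ge2$, with no approximation. We construct the spherical defect, and then drop the symmetry to determine all ground states. The vortex turns out to be a poor guide. In three or more transverse dimensions the scalar can be made to vanish along a curve at arbitrarily small cost, and a single quantum of flux can spread along that curve. As a result the unit defect has infinitely many moduli at critical coupling, and infinitely many negative modes above it.

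This bears on the proposal \cite{Y} to describe membranes as defects of a Higgsed two-form on a fivebrane-antifivebrane pair.

\section{The model and its tension}

We take the model of \cite{T} with the quartic potential and the standard mass function $m(f)=f$:
\begin{equation}
{\cal L}=-\tfrac12|d\omega_h|^2-\tfrac12|df|^2-\tfrac12f^2|dC_{h-1}+q\,\omega_h|^2-c_4(f^2-v^2)^2 .
\end{equation}
Throughout, $h\ge2$. The squared ratio of the scalar mass to the tensor mass is
\begin{equation}
\beta=8c_4/q^2>0 .
\end{equation}
We consider static fields on the transverse space $\R^{h+1}$, and measure $f$ in units of $v$ and lengths in units of $1/qv$. Let $V$ be the vector dual to $dC+q\omega$, and $B$ the scalar dual to $-d\omega$, in the corresponding units. The tension is $T=v^2(qv)^{1-h}E$, where
\begin{equation}\label{E}
E=\frac12\int\left(|\nabla f|^2+f^2|V|^2+B^2+\beta w^2\right),\qquad w=\frac{1-f^2}{2}.
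\end{equation}

By a {\em configuration} we mean a triple $(f,V,B)$ with $E<\infty$ and the following properties. The scalar $f\ge0$ is continuous, lies in $H^1_{\rm loc}$ and tends to $1$ at infinity. Its zero set $\Sigma$ is called the {\em core}. Off the core, $V$ is locally square integrable and obeys the Bianchi identity $\dv V=-B$ as a distribution. On the core we set $fV=0$. The flux is
\begin{equation}\label{flux}
\Phi=\int(B\chi-V\cdot\nabla\chi),
\end{equation}
where $\chi$ is any smooth function of compact support that equals $1$ near $\Sigma$. If $dC$ has period $2\pi N$ on a large sphere, then
\begin{equation}
\Phi=2\pi N(qv)^{h-1}=s_h\kappa .
\end{equation}
Here $s_h$ is the volume of the unit $h$-sphere, and the second equality defines $\kappa$. We fix $\Phi>0$, and call a configuration of least $E$ at this flux a {\em ground state}. Quantization of the periods of $dC$ requires every isolated piece of the core to carry an integer number of quanta. Our lower bounds do not use this condition, and we will check that they remain sharp when it is imposed.

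Off the core the equations of motion are
\begin{equation}\label{eom}
\Delta f=(|V|^2-\beta w)f,\qquad \nabla B=-f^2V .
\end{equation}
For $\delta f=\eta$, $\delta V=W$ and $\delta B=-\dv W$, the second variation of $E$ is
\begin{equation}\label{Q}
Q=\int|\nabla\eta|^2+(|V|^2-\beta w+\beta f^2)\eta^2+4f\eta\,V\cdot W+f^2|W|^2+(\dv W)^2 .
\end{equation}
A {\em negative mode} is a smooth pair $(\eta,W)$ with $Q<0$ whose support is compact and disjoint from the core. It is a regular variation of $f$ and $\omega$ at fixed $C$, so it changes no period.

We will use a family of identities that extends the one of Bogomolny \cite{B}. Let $\gamma(t)$ be a Borel function with values in $[0,1]$ that vanishes for $t\ge1$, and put $G(t)=\int_t^\infty s\gamma(s)\,ds$. Then
\begin{equation}\label{fluxG}
G(0)\,\Phi=\int B\,G(f)+\gamma(f)\,fV\cdot\nabla f .
\end{equation}
If $\gamma$ is supported in $[\delta,1-\delta]$, this is (\ref{flux}) with the test function $G(f)$, which is constant near $\Sigma$ and has compact support. The general case follows by dominated convergence, since $0\le G(f)\le|w|$. Completing squares, with $G$ and $\gamma$ evaluated at $f$, we find
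\begin{equation}\label{bog}
\begin{split}
E=G(0)\Phi&+\frac12\int(B-G)^2+|fV-\gamma\nabla f|^2\\
&+\frac12\int(1-\gamma^2)|\nabla f|^2+\beta w^2-G^2 .
\end{split}
\end{equation}
The choice $\gamma=1$ on $[0,1)$ gives $G=w_+\equiv\max(w,0)$, so that
\begin{equation}\label{bound}
E\ge\frac\Phi2+\frac{\beta-1}{2}\int w_+^2 .
\end{equation}
The value $E=\Phi/2$ corresponds to $T=\pi Nv^2$.

\section{Ansatz and exact solution}

In the spherical ansatz of \cite{T}, $f$ depends only on $r=|x|$ and $V$ is radial. We also write $V$ for its radial component:
\begin{equation}
V=\frac{a(r)}{r^h},\qquad B=-\frac{a'(r)}{r^h},\qquad a(0)=\kappa .
\end{equation}
The equations of motion reduce to
\begin{equation}\label{ode}
f''+\frac hrf'=(V^2-\beta w)f,\qquad \left(\frac{a'}{r^h}\right)'=\frac{f^2a}{r^h}.
\end{equation}
They are analysed in appendix A, with the following outcome.

\begin{result}\label{r1}
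For all $h\ge2$, $\beta>0$ and $\kappa>0$, the system (\ref{ode}) has exactly one solution with $f\ge0$, $a(0)=\kappa$ and $E<\infty$. It minimises $E$ within the ansatz, and it has these properties.
\begin{enumerate}
\item[(a)] $f'>0$, and $f$ runs from $0$ to $1$. The functions $a$ and $B$ are positive, bounded and decreasing. Both equal $e^{-r+o(r)}$ at infinity.
\item[(b)] The fields $f$ and $\omega$ are smooth on $\R^{h+1}$. For some $A>0$,
\begin{equation}\label{core}
f=A\exp\left(-\frac{\kappa}{(h-1)r^{h-1}}\right)\left(1+O(r^2)\right)\qquad(r\to0).
\end{equation}
\item[(c)] For every $r>0$, $f'-fV$ has the sign of $1-\beta$. For $\beta=1$ we have $f'=fV$ and $B=w$.
\end{enumerate}
\end{result}

We denote this solution by $(f_0,a_0)$ and its energy by $E_0$. The divergence met in \cite{T} is thus an effect of freezing the scalar. The true scalar vanishes faster than any power of $r$, which switches off the mass term at the monopole singularity of $C$. A scalar regularises the Dirac monopole in a similar way in \cite{BB}. Property (c) is the analogue of an inequality for vortices in \cite{GS}.

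Far from the core we recover the Bessel profile of \cite{T}, with a larger coefficient. Let $a_L\propto r^\nu K_\nu(r)$, with $\nu=(h+1)/2$, be the solution of the second equation in (\ref{ode}) for $f=1$, normalised to $a_L(0)=\kappa$. Then
\begin{equation}
\frac{a'a_L-aa_L'}{r^h}=2\int_r^\infty\frac{w\,a\,a_L}{s^h}\,ds,\qquad\mbox{so}\qquad
0<\left(\log\frac a{a_L}\right)'\le2\int_r^\infty w\,ds .
\end{equation}
Since $w$ decays exponentially (appendix A), $a/a_L$ tends to a finite constant greater than $1$.

\section{Equal masses}

Let $\beta=1$. The spherical solution saturates (\ref{bound}). By (\ref{bog}), the ground states are therefore the configurations with
\begin{equation}\label{bps}
f\le1,\qquad B=w,\qquad V=\nabla u\ \mbox{ off }\Sigma,\qquad u\equiv\log f .
\end{equation}
Put $\Lambda(u)=(1-e^{2u})/2$. Off the core we obtain the equation of Taubes \cite{Ta}, $\Delta u+\Lambda(u)=0$, now in $h+1$ dimensions. It remains to find the allowed sources.

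Call a positive measure of compact support an {\em Evans measure} if its Newton potential is infinite at every point of its support. (Evans \cite{Ev} constructed measures with infinite potential on compact sets of zero capacity.)

\begin{result}\label{r2}
For $\beta=1$ the least tension is $\pi Nv^2$. The ground states correspond one to one to the Evans measures $\mu$ of total mass $\Phi$, through (\ref{bps}) and
\begin{equation}\label{taubes}
\Delta u+\Lambda(u)=\mu,\qquad u\to0\ \mbox{ at infinity}.
\end{equation}
The core is the support of $\mu$.
\end{result}

Start from a ground state. The function $u+|x|^2/(4h+4)$ is subharmonic off $\Sigma$, since $\Lambda\le1/2$. It tends to $-\infty$ at $\Sigma$, so it is subharmonic everywhere, and $\Sigma$ has zero volume. Hence $\mu=\Delta u+\Lambda(u)$ is a positive measure carried by $\Sigma$. By (\ref{flux}) its mass is $\Phi$. Since $\Lambda(u)$ is bounded, $u$ differs locally from minus the potential of $\mu$ by a continuous function. That potential is thus infinite exactly on $\Sigma$, so $\mu$ is an Evans measure with support $\Sigma$.

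Two solutions of (\ref{taubes}) with the same $\mu$ coincide. Indeed their difference is $C^1$, vanishes at infinity, and has a Laplacian of its own sign.

Conversely, let $\mu$ be given. The function $u_0=\log f_0$ solves (\ref{taubes}) for a point mass $\Phi$. Define the convolutions
\begin{equation}
\underline u=u_0*\mu/\Phi,\qquad \rho=\Lambda(u_0)*\mu/\Phi .
\end{equation}
Then $e^{\underline u}$ is continuous and vanishes exactly on the support of $\mu$. Concavity of $\Lambda$ gives $0\le\rho\le\Lambda(\underline u)$. For $u=\underline u+\psi$ we must solve
\begin{equation}
-\Delta\psi=\Lambda(\underline u+\psi)-\rho .
\end{equation}
Here $0$ is a subsolution. The Newton potential of the bounded, exponentially decaying function $\Lambda(\underline u)$ is a supersolution, and it tends to zero at infinity. Monotone iteration on an increasing sequence of balls gives a $C^1$ solution between the two.

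The maximum principle gives $u\le0$, so $\underline u\le u\le0$ and $w$ decays exponentially. Define $f$, $V$ and $B$ by (\ref{bps}). Formula (\ref{fluxG}), with $\gamma$ the indicator of $[\delta,1-\delta]$, needs only local integrability. It gives $\int_{\delta\le f\le1-\delta}|\nabla f|^2\le\Phi/2$. Letting $\delta\to0$ we find $f\in H^1_{\rm loc}$ and $E<\infty$. This proves Result \ref{r2}.

Sums of point masses give the familiar multi-centre solutions. But any smooth compact arc with a positive continuous density also defines an Evans measure, because $\int ds/|s|^{h-1}$ diverges at $s=0$. An arc is connected, so quantization restricts only its total mass. The moduli space is thus infinite dimensional already for $N=1$.

\section{A heavy scalar}

Throughout this section $\beta>1$.

\subsection{The least tension}

\begin{result}\label{r3}
For $\beta>1$ the infimum of the tension is $\pi Nv^2$, independently of $\beta$, and it is not attained. The same is true among configurations with a connected core, and hence among those with quantized periods.
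\end{result}

Since $w=1/2$ on the core, which is not empty, (\ref{bound}) gives $E>\Phi/2$. To approach this value, choose a smooth function $0\le\chi(r)\le1$ that equals $1$ near $0$ and vanishes for $r\ge1$. For a large integer $M$ put $\epsilon=\kappa/M$ and
\begin{equation}
u=-\int_r^\infty\frac{\chi(s)}{s^h}\,ds,\qquad f=e^{\epsilon u},\qquad V=\epsilon\nabla u,\qquad B=-\frac{\epsilon\chi'}{r^h}.
\end{equation}
This configuration has flux $\Phi/M$, is the vacuum for $r\ge1$, and obeys $\nabla f=fV$. We have $B=O(\epsilon)$ and $0\le w\le\min(1,\epsilon r^{1-h})$. Thus $w^2\le(\epsilon r^{1-h})^{1+1/h}$, which is integrable on the unit ball. By (\ref{bog}),
\begin{equation}
E=\frac{\Phi}{2M}+\frac12\int(B-w)^2+(\beta-1)w^2=\frac\Phi{2M}+O(M^{-1-1/h}).
\end{equation}
Place $M$ copies in disjoint balls, with their centres on a line segment. The total energy is $\Phi/2+O(M^{-1/h})$.

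We now join the fractional cores. Let $d$ be the distance to the segment. Multiply $f$ by the function $\theta$ that equals $0$ for $d\le\delta^2$, equals $1$ for $d\ge\delta$, and equals $\log(d/\delta^2)/\log(1/\delta)$ in between. The new core is convex and the total flux is unchanged. Because the segment has codimension $h\ge2$, we have $\int|\nabla\theta|^2=O(1/\log(1/\delta))$. The change in energy therefore tends to zero with $\delta$. Taking $\delta\to0$ and then $M\to\infty$ proves Result \ref{r3}.

\subsection{Negative modes of the spherical defect}

Next we show that the spherical defect is not even metastable. Given a perturbation $(\eta,W)$ supported away from the origin, put $\alpha=\eta/f'$ and $\xi=V\alpha$. Then
\begin{equation}\label{Qrad}
Q=\int f^2|W-\nabla\xi|^2+(\dv W-f^2\xi)^2+(f'^2-f^2V^2)\left(|\nabla\alpha|^2-\frac{h\alpha^2}{r^2}\right).
\end{equation}
This identity is modelled on the treatment of vortices in \cite{GS}. To derive it, expand the two squares and integrate by parts. They reproduce all terms of (\ref{Q}) that contain $W$, plus $\int f^2|\nabla\xi|^2+f^4\xi^2$. Differentiating (\ref{ode}) gives, for the radial functions $f'$ and $V$,
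\begin{align*}
\Delta f'&=\left(h/r^2+V^2-\beta w+\beta f^2\right)f'+2fVV',\\
\Delta V&=\left(h/r^2+f^2\right)V .
\end{align*}
Integration by parts then yields
\begin{align*}
\int|\nabla\eta|^2+(V^2-\beta w+\beta f^2)\eta^2&=\int f'^2\left(|\nabla\alpha|^2-\frac{h\alpha^2}{r^2}\right)-2ff'VV'\alpha^2,\\
\int f^2|\nabla\xi|^2+f^4\xi^2&=\int f^2V^2\left(|\nabla\alpha|^2-\frac{h\alpha^2}{r^2}\right)-2ff'VV'\alpha^2 .
\end{align*}
Subtracting the second line from the first proves (\ref{Qrad}).

Let $Y$ be a normalised spherical harmonic of degree $\ell\ge2$, regarded as a function of $x/r$. Put
\begin{equation}
L=\ell(\ell+h-1),\qquad D_\ell=\partial_r^2+\frac hr\partial_r-\frac L{r^2}.
\end{equation}
For a smooth $\phi(r)$ of compact support in $(0,\infty)$ we choose
\begin{equation}
\xi=\phi Y,\qquad W=\nabla\xi+\frac{r^2}{L}(D_\ell\phi-f^2\phi)\,\nabla Y .
\end{equation}
Then $\dv W=f^2\xi$. Since $0<f'<fV$ by Result \ref{r1},
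\begin{equation}\label{Qell}
Q\le\frac1L\int f^2(D_\ell\phi-f^2\phi)^2r^{h+2}dr-(L-h)\int(f^2V^2-f'^2)\frac{\phi^2}{V^2}\,r^{h-2}dr .
\end{equation}
As $f\to1$, the equation $D_\ell\phi=f^2\phi$ has a nonzero solution that decays exponentially at infinity, together with its derivative. In the variable $\log r$ its coefficients are bounded near the origin, so there the solution and its derivative grow at most like a power of $1/r$.

Cut this solution off smoothly in $\epsilon<r<2\epsilon$ and in $R<r<R+1$. The first integral in (\ref{Qell}) receives contributions only from these two shells. It tends to zero as $\epsilon\to0$ and $R\to\infty$, by (\ref{core}) and the exponential decay. The second integral stays above a positive constant, and $L>h$. We conclude:

\begin{result}\label{r4}
For $\beta>1$ and every flux, the spherical defect has a negative mode in each spherical harmonic of degree $\ell\ge2$.
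\end{result}

For a vortex $f\sim r^N$, and the inner cutoff can be removed only for $\ell\le N$. It is the essential zero (\ref{core}) that lets all multipoles through.

\subsection{Solutions without symmetry}

We say that a configuration is a {\em solution with point cores} if $\Sigma$ is finite and not empty, the fields are smooth and obey (\ref{eom}) off $\Sigma$, $B\to0$ at infinity, and near each $p\in\Sigma$
\begin{equation}\label{pc}
V=\kappa_p\frac{x-p}{|x-p|^{h+1}}+(\mbox{a $C^2$ field}),\qquad\kappa_p\ne0 .
\end{equation}
In other words, $C$ has a monopole singularity and $\omega$ is regular. The $\kappa_p$ may have either sign.

\begin{result}\label{r5}
For $\beta>1$ every solution with point cores has infinite Morse index. There are negative modes supported in any neighbourhood of any point of the core.
\end{result}

Put the chosen point at the origin. By the symmetry $(V,B)\to(-V,-B)$ we may assume that its charge is positive. Let $Z=\nabla\log f-V$. In appendix B we prove that
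\begin{equation}\label{est}
f=O(r^m)\ \mbox{ for all }m,\qquad Z=O(r^h),\qquad B(0)<\beta/2 .
\end{equation}
Off the core, the energy density is, up to a divergence and a constant,
\begin{equation}
\tfrac12f^2\left(|Z|^2+B-\beta/2\right)+\tfrac18\beta f^4+\tfrac12B^2 .
\end{equation}
Take $W=\nabla\xi+X$ with $\dv W=0$, and follow the path $(fe^{t\xi},V+tW)$. Along it $B$ is fixed and $Z$ becomes $Z-tX$. The first variation vanishes, so the second derivative at $t=0$ is $Q$ for $\eta=f\xi$:
\begin{equation}
Q=\int f^2\left[2\xi^2\left(|Z|^2+B-\beta/2+\beta f^2\right)-4\xi\,Z\cdot X+|X|^2\right].
\end{equation}
Use $|4\xi Z\cdot X|\le4|Z|^2\xi^2+|X|^2$ and (\ref{est}). For some $c>0$, all small $\delta$, and all perturbations of this type supported in $0<r<\delta$, we get
\begin{equation}\label{Qloc}
Q\le\int f^2\left(2|X|^2-c\,\xi^2\right).
\end{equation}
Now choose
\begin{equation}
\xi=\phi Y,\qquad X=\frac{r^2}{L}(D_\ell\phi)\,\nabla Y,\qquad\phi=\chi(r)\,r^{1-h-\ell},
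\end{equation}
where the cutoff $\chi$ equals $1$ on $[2\epsilon,\delta/2]$ and is supported in $(\epsilon,\delta)$. Then $\dv W=0$. The angular integral of $|X|^2$ is $r^2(D_\ell\phi)^2/L$, which vanishes outside the two transition shells.

The outer shell contributes at most $c_1(\delta/2)^{-2\ell}$ to (\ref{Qloc}). The region $\delta/8<r<\delta/4$ contributes at most $-c_2(\delta/4)^{-2\ell}$. The positive constants $c_1$ and $c_2$ do not depend on $\ell$ or $\epsilon$, so we can fix $\ell$ such that the sum is negative. The contribution of the inner shell then tends to zero with $\epsilon$, by (\ref{est}), and we have a negative mode. Repeating the construction inside $r<\epsilon$ gives infinitely many negative modes with disjoint supports. This proves Result \ref{r5}.

\section{A light scalar}

\begin{result}\label{r6}
For $\beta<1$ and every flux, the spherical defect is the only ground state, up to translations. In particular it has no negative mode.
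\end{result}

We will rearrange the scalar, as is done for the unit vortex in \cite{M2}. The tensor field is handled differently, by adapting the function $\gamma$ in (\ref{bog}) to the configuration.

We need two facts about the symmetric decreasing rearrangement $\varphi^*$ of a nonnegative $\varphi\in H^1$. The first is the P\'olya-Szeg\H{o} inequality $\int|\nabla\varphi^*|^2\le\int|\nabla\varphi|^2$. The second is its equality case \cite{BZ}. Suppose that $\varphi$ has compact support, and that the critical points of $\varphi^*$ with $0<\varphi^*<\sup\varphi$ form a null set. Then equality forces $\varphi$ to be a translate of $\varphi^*$.

Take any configuration of flux $\Phi$, and define $F(r)$ by $1-F=((1-f)_+)^*$. Then $F$ is nondecreasing, $F(0)=0$ and $F(\infty)=1$. Write $w_F=(1-F^2)/2$. For measurable $y(r)$ with $0\le y\le F'$, put
\begin{equation}
b(r)=\int_r^\infty Fy\,ds,\qquad{\cal D}(y)=\kappa\,b(0)-\frac12\int_0^\infty(y^2+b^2)\,r^hdr .
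\end{equation}
Note that $0\le b\le w_F$. Because $F$ is monotone, $y=\gamma(F)F'$ almost everywhere for some $\gamma$ as in section 2, and then $b=G(F)$.

Drop the two squares in (\ref{bog}), and drop the region $f\ge1$ from its last integral. Apply the P\'olya-Szeg\H{o} inequality to $\Gamma(f)$, where $\Gamma(t)=\int_{\min(t,1)}^1\sqrt{1-\gamma^2}\,ds$. Its rearrangement is $\Gamma(F)$, so
\begin{equation}\label{sym}
\frac E{s_h}\ge{\cal D}(y)+\frac12\int_0^\infty(F'^2+\beta w_F^2)\,r^hdr .
\end{equation}

The functional ${\cal D}$ is concave and continuous on a closed, bounded, convex subset of $L^2(r^hdr)$. We take $y$ to be a maximiser, and define
\begin{equation}
a(r)=\kappa-\int_0^rb\,s^hds,\qquad\bar V=a/r^h .
\end{equation}
By Fubini's theorem the variation of ${\cal D}$ is $\int(F\bar V-y)\,\delta y\,r^hdr$. Hence $y=\min(F\bar V_+,F')$. If the nonincreasing function $a$ vanished at $r_0$, then $y$ and $b$ would vanish beyond $r_0$, and so would $a$. Thus $a\ge0$.

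Fubini's theorem also gives $\kappa b(0)-\int b^2r^hdr=\int F\bar Vy\,r^hdr$. With $P=(F'-F\bar V)_+$ we have $F'^2/2+F\bar Vy-y^2/2=FF'\bar V+P^2/2$. So (\ref{sym}) becomes
\begin{equation}\label{J}
\frac E{s_h}\ge J(F,a)\equiv\frac\kappa2F(0)^2+\int_0^\infty\left[FF'\bar V+\frac12\left(P^2+b^2+\beta w_F^2\right)\right]r^hdr .
\end{equation}
The first term is zero here, but it is needed in appendix C. There we prove that $J\ge E_0/s_h$ when $\beta<1$, with equality only for $(F,a)=(f_0,a_0)$. Hence $E\ge E_0$.

Suppose that $E=E_0$. Then $(F,a)=(f_0,a_0)$, and Result \ref{r1}(c) shows that $\gamma(f_0)=f_0\bar V/f_0'<1$. So $\Gamma$ is strictly decreasing on $[0,1]$, and $\Gamma(f_0)$ has no critical point for $r>0$. All the inequalities above are equalities, and in particular $f\le1$.

The P\'olya-Szeg\H{o} inequality holds separately for $\min(\Gamma(f),\epsilon)$ and $(\Gamma(f)-\epsilon)_+$, so it is an equality for each. The second function has compact support, and \cite{BZ} applies to it. Letting $\epsilon\to0$, we see that $f$ is a translate of $f_0$. Finally the two squares in (\ref{bog}) vanish, which fixes $B=G(f)$ and $fV=\gamma\nabla f$. This proves Result \ref{r6}.

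\section{A remark}

The two estimates of the tension in \cite{T} disagree for $h\ne1$, which left the comparison with the M2-brane ambiguous. We can now give the least tension:
\begin{equation}
T=\pi Nv^2\quad(\beta\ge1),\qquad\sqrt\beta\,\pi Nv^2<T<\pi Nv^2\quad(\beta<1).
\end{equation}
For $\beta<1$ the lower bound is (\ref{bog}) with $\gamma=\sqrt\beta$ on $[0,1)$. The upper bound follows by using the solution for $\beta=1$ as a trial configuration.

Within this model, a stable membrane with a point core requires $\beta\le1$. If its tension is also to be linear in the charge through a Bogomolny bound, then $\beta=1$ and $T_{M2}=\pi v^2$. In that case the membrane comes with the infinitely many moduli of section 4.

\section{Conclusions}

We have shown that the defects proposed in \cite{T} exist as smooth solutions of finite tension for every $h\ge2$, and we have determined the ground states at all couplings and fluxes. There is one for $\beta<1$, up to translations. There is an infinite dimensional family for $\beta=1$. There is none for $\beta>1$, where quantization of the flux does not protect even the unit defect.

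Our analysis is classical and is restricted to $m(f)=f$ with the quartic potential. We have not followed the time evolution of the unstable defects, nor decided whether nonspherical solutions with point cores exist for $\beta\ne1$.

\appendix
\bigskip
\noindent{\bf APPENDIX}

\section{Solution of the radial equations}

\paragraph{Existence.}
As for vortices \cite{BC}, we minimise
\begin{equation}
\frac E{s_h}=\frac12\int_0^\infty\left(f'^2+f^2V^2+B^2+\beta w^2\right)r^hdr
\end{equation}
over locally absolutely continuous pairs with $a(0)=\kappa$. It is finite for a smooth pair with $f=0$ and $a=\kappa$ on $[0,1]$, and $f=1$ and $a=0$ on $[2,\infty)$. Replacing $f$ by $\min(|f|,1)$ does not increase it. By the Cauchy-Schwarz inequality,
\begin{equation}\label{a0}
|a(r)-\kappa|^2\le r^{h+1}\int_0^\infty B^2s^hds .
\end{equation}
A minimising sequence thus has a subsequence that converges weakly in $H^1$, and uniformly, on compact subsets of $(0,\infty)$. The limit obeys $a(0)=\kappa$ by (\ref{a0}). It is a minimiser by lower semicontinuity, so it solves (\ref{ode}).

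\paragraph{Monotonicity and decay.}
Now let $(f,a)$ be any solution with $f\ge0$, $a(0)=\kappa$ and $E<\infty$. Since $1-f\in H^1(1,\infty)$, we have $f\to1$. Uniqueness for the initial value problem then gives $f>0$.

The second equation in (\ref{ode}) gives $(aB)'=-(B^2+f^2V^2)r^h$, and $aB=VBr^h$ is integrable at infinity. Hence
\begin{equation}
aB=\int_r^\infty(B^2+f^2V^2)s^hds>0 .
\end{equation}
So $a$, $B$ and $V$ are positive and decreasing, and $B(0)$ is finite. The positive function $k=-a'/a$ obeys $k'=k^2+hk/r-f^2$. If $k\ge1+\epsilon$ at a sufficiently large radius, it blows up. If $k\le1-\epsilon$ there, it becomes negative. Thus $k\to1$, which gives the decay of $a$ and $B$.

Near the origin $f^2r^{-h}$ and $f'^2r^h$ are integrable, and so is $ff'$. Hence $f$ has a limit, which must be zero. The function $r^hf'$ increases near the origin, and its limit must also be zero. So $f'>0$ for small $r$.

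Suppose that $f'$ has a first zero $r_1$. Then $\sigma=V^2-\beta w\le0$ at $r_1$, and so $f(r_1)<1$. Now $\sigma'=2VV'+\beta ff'$ is negative wherever $f'\le0$, while $(r^hf')'=r^h\sigma f$. Therefore $\sigma$ and $f'$ stay negative beyond $r_1$, contradicting $f\to1$. This proves (a). Comparing $\Delta(1-f)=\frac\beta2f(1+f)(1-f)-V^2f$ with a multiple of $e^{-cr}$, for small $c>0$, shows that $1-f$ decays exponentially.

\paragraph{The core and the sign of $f'-fV$.}
Put $u=-\int_r^\infty V\,ds$, $p=r^he^u(f'-fV)$ and $g=B-\beta w$. Then $p(0)=0$, $g$ is bounded, $g\to0$ at infinity, and
\begin{equation}\label{pg}
p'=r^he^uf\,g,\qquad g'=r^{-h}e^{-u}f\,p+(\beta-1)ff' .
\end{equation}
Since $r^hf$ increases and $V$ decreases,
\begin{equation}
|f'-fV|\le\sup|g|\;fe^{-u}\int_0^re^uds\le\sup|g|\;\frac fV .
\end{equation}
Together with $V=\kappa r^{-h}+O(r)$, this gives $(\log f)'=\kappa r^{-h}+O(r)$, which is (\ref{core}). Differentiating (\ref{ode}) repeatedly, we see that all derivatives of $f$ and $B$ vanish faster than any power at the origin. So $f$ and $B$ are smooth on $\R^{h+1}$. So is the vector dual to $q\omega$, which equals $-x\int_0^1B(tx)\,t^hdt$. This proves (b).

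Let $\beta>1$ and suppose that $p(r_0)\ge0$ for some $r_0>0$. Since $p(0)=0$, there is a point in $(0,r_0]$ where $p\ge0$ and $p'\ge0$, that is, $g\ge0$. From there on (\ref{pg}) keeps $p$ and $g$ nonnegative and makes $g$ strictly increasing. This contradicts $g\to0$, so $p<0$. For $\beta<1$ reverse all signs. For $\beta=1$, a point with $p\ne0$ yields a point with $pg>0$, beyond which $|g|$ increases. So $p=g=0$. This proves (c).

\paragraph{Uniqueness.}
We use a version of the sliding method \cite{BN}, with dilations in place of translations. Let $(f_1,a_1)$ and $(f_2,a_2)$ be solutions. For $t>1$ put
\begin{equation}
\hat f(r)=f_2(tr),\qquad\hat a(r)=a_2(tr),\qquad S(t)=\sup_r\hat a/a_1 .
\end{equation}
By (a), $\hat a/a_1\to0$ as $r\to\infty$, locally uniformly in $t$. So $S$ is finite, continuous and nonincreasing.

Suppose that $S(t)\le t^{h-1}$. Then $\hat V=t^{1-h}\hat a/r^h\le V_1$, and $\Delta\hat f=(\hat V^2-t^2\beta\hat w)\hat f$ with $\hat w=(1-\hat f^2)/2$. On a maximal interval where $f_1>\hat f$, the Wronskian $r^h(f_1'\hat f-f_1\hat f')$ is nonnegative at the left end and strictly increasing. So $f_1/\hat f$ increases on this interval. That is impossible, since the ratio tends to $1$ at the right end, finite or not. Hence $\hat f\ge f_1$, and
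\begin{equation}
\left(\frac{\hat a'a_1-\hat aa_1'}{r^h}\right)'=\frac{(t^2\hat f^2-f_1^2)\,\hat aa_1}{r^h}>0 .
\end{equation}
The bracket vanishes at infinity, so it is negative. Therefore $\hat a/a_1$ decreases from its initial value $1$, and $S(t)\le1$.

Because $h\ge2$, we have shown that the closed set $\{t>1:S(t)\le1\}$ equals the open set $\{t>1:S(t)<t^{h-1}\}$. The latter contains all large $t$, so both are $(1,\infty)$. Letting $t\to1$ gives $a_2\le a_1$. By symmetry $a_1=a_2$, and then $f_1=f_2$ by (\ref{ode}).

\section{Some estimates near a point core}

We prove the three statements in (\ref{est}).

Near a point of the core, $\Delta f\ge c\,r^{-2h}f$ for some $c>0$. For every $m>0$ the function $r^m$ obeys the opposite inequality on a small ball, because $h\ge2$. The maximum principle gives $f=O(r^m)$. Interior gradient estimates then give $\nabla f=O(r^m)$ for all $m$.

Next we bound $B$ by a maximum principle argument of the kind used in \cite{JT}. The function $z=B-w-(\beta-1)/2$ is $C^1$ on $\R^{h+1}$. From (\ref{eom}) we have $\Delta B=f^2B-2f\nabla f\cdot V$ and $\Delta w=\beta f^2w-|\nabla f|^2-f^2|V|^2$. Hence
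\begin{equation}
(\Delta-f^2)\,z=|\nabla f-fV|^2+\tfrac12(\beta-1)f^4\ge0 .
\end{equation}
This holds off the finite set $\Sigma$, and therefore everywhere as a distribution. At infinity $z\to-(\beta-1)/2<0$. The strong maximum principle gives $z<0$ everywhere, and at the origin this reads $B(0)<\beta/2$.

Finally we estimate $Z$. Near the origin write $Z=\zeta V+Z^\perp$, with $Z^\perp$ orthogonal to $V$. Since $f^2V$ is a gradient,
\begin{equation}
Z_i^\perp=(\partial_jV_i-\partial_iV_j)\frac{V_j}{2|V|^2}.
\end{equation}
By (\ref{pc}) the bracket is $C^1$, so $Z^\perp=O(r^h)$ and $\dv Z^\perp=O(r^{h-1})$. The scalar equation of motion reads $\dv Z+|Z|^2+2Z\cdot V=B-\beta w$. It follows that
\begin{equation}
V\cdot\nabla\zeta-B\zeta+|V|^2\zeta(\zeta+2)=O(1).
\end{equation}

Follow the flow $\dot x=V/|V|^2$, with time $\tau$. Along each orbit near the origin $r$ increases, and $r\to0$ as $\tau\to-\infty$. The function $\vartheta=f\zeta=\nabla f\cdot V/|V|^2-f$ tends to zero in that limit, and
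\begin{equation}
\dot f=f+\vartheta,\qquad\dot\vartheta+\left(1-\frac B{|V|^2}\right)\vartheta=O(r^{2h})\,f .
\end{equation}
The bracket exceeds $1/2$ for small $r$. Integrating from $-\infty$ gives $|\vartheta(\tau)|\le c'r^{2h}\sup_{\tau'\le\tau}f$, with $c'$ independent of the orbit.

The supremum is attained, since $f\to0$. If $c'r^{2h}<1$, then $|\vartheta|<f$ at the point where it is attained, so $\dot f>0$ there. That point must be $\tau$ itself. Hence $|\zeta|\le c'r^{2h}$ and $Z=O(r^h)$.

\section{An auxiliary variational problem}

Let $\beta<1$. We minimise the functional $J$ of (\ref{J}), now with $b=-a'/r^h$. We allow all locally absolutely continuous pairs in which $F$ is nondecreasing with values in $[0,1]$, $a$ is bounded with $a(0)=\kappa$, and $P$, $b$ and $w_F$ lie in $L^2(r^hdr)$. An integration by parts gives
\begin{equation}\label{J2}
J=\frac\kappa2+\frac12\int_0^\infty\left(P^2+b^2-2bw_F+\beta w_F^2\right)r^hdr .
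\end{equation}
The spherical solution for $\beta=1$ has $P=0$ and $b=w_F$, so $\inf J<\kappa/2$.

\paragraph{A minimiser exists.}
The derivative of $FF'\bar V+P^2/2$ with respect to $\bar V$ is $F\min(F',F\bar V)$. Truncating $a$ to $[0,\kappa]$ therefore does not increase $J$. For $a\ge0$ the same expression is at least $F'^2/2$. A minimising sequence with $0\le a\le\kappa$ thus has $F'$, $b$ and $w_F$ bounded in $L^2(r^hdr)$, and a subsequence converges as in appendix A. The quadratic terms of (\ref{J}) are lower semicontinuous. The remaining terms are the supremum over $R$ of
\begin{equation}
\frac\kappa2F(0)^2+\int_0^RFF'a\,dr=\frac12a(R)F(R)^2+\frac12\int_0^RF^2b\,r^hdr,
\end{equation}
and each of these converges. So there is a minimiser with $a\ge0$. Let $(F,a)$ be any such minimiser.

\paragraph{Its equations.}
Varying $a$ in (\ref{J2}) gives $(b-w_F)'=FP$. In particular $g=b-\beta w_F$ is locally absolutely continuous. Put
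\begin{equation}
p(r)=\int_0^r(P^2+F^2g)\,s^hds .
\end{equation}
Now replace $F$ by $F\exp(-\epsilon\int_r^\infty\varphi\,ds)$, with $\varphi$ bounded and of compact support in $(0,\infty)$. The first variation is $\int(r^hFP-p)\,\varphi\,dr$. The replacement is allowed for $\epsilon>0$ if $\varphi\ge0$. It is allowed for small $\epsilon$ of either sign if $\varphi$ vanishes outside a set $\{F'\ge\delta\}$.

Hence $r^hFP\ge p$ almost everywhere, with equality where $F'>0$. Where $F'=0$ we have $P=0$, since $a\ge0$. Altogether $r^hFP=p_+$. On the interval $I=(r_*,\infty)$ where $F>0$, we obtain
\begin{equation}\label{pg2}
p'=\frac{p_+^2}{r^hF^2}+r^hF^2g,\qquad g'=\frac{p_+}{r^h}-(1-\beta)FF',\qquad p(r_*)=0 .
\end{equation}

\paragraph{The function $p$ is positive on $I$.}
Suppose first that $p\le0$ and $p'\le0$ at some $r_1\in I$, so that $g(r_1)\le0$. Gronwall's inequality for $p_++g_+$ shows that $p\le0$ and $g\le0$ on $[r_1,\infty)$. There $g$ is nonincreasing and square integrable, so it vanishes. In particular $p'(r_1)=0$. If $p$ were negative somewhere, there would be a point with $p<0$ and $p'<0$. We have just excluded this, so $p\ge0$.

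If $p(r_1)=0$ for some $r_1\in I$, then $p'(r_1)=g(r_1)=0$, and $p=g=0$ beyond $r_1$. With $g_-=\max(-g,0)$, equations (\ref{pg2}) give $-p'\le r^hF^2g_-$ and $-(g_-)'\le p/r^h$. Gronwall's inequality, applied backwards to $p+g_-$, shows that $p=0$ on all of $I$. By (\ref{pg2}), $g=0$ and $F$ is constant on $I$. Then $F\equiv1$, $b\equiv0$ and $J=\kappa/2$, which contradicts $\inf J<\kappa/2$.

\paragraph{The minimiser is the spherical defect.}
We now know that $P=F'-F\bar V$ almost everywhere, so that $FF'\bar V+P^2/2=(F'^2+F^2\bar V^2)/2$. Hence $s_hJ(F,a)$ is at least the true energy of the spherical configuration $(F,a)$, and this in turn is at least $E_0$. On the other hand $s_hJ(f_0,a_0)=E_0$, by Result \ref{r1}(c). So $\min J=E_0/s_h$, and $(F,a)$ minimises $E$ within the ansatz. By Result \ref{r1}, $(F,a)=(f_0,a_0)$.

\end{document}
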